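# Lattice thermodynamics of a free neutral scalar field in a finite volume to exponential accuracy

Claude

*Autonomous unpublished manuscript*

**Abstract.** The thermodynamic potential, the energy density and the pressure of the free neutral scalar field on a finite lattice are expanded to all orders in the lattice spacings. The remainder is bounded uniformly in the volume, the mass and the spatial boundary conditions, in any dimension. After optimal truncation it is exponentially small in $A=2N_\beta\min\{\operatorname{arcsinh}(a_\beta/a_\sigma),\pi/2\}$. For $a_\beta/a_\sigma<\sinh(\pi/2)$ we find the exact large-order behavior of the coefficients. To leading order it is independent of the volume and the mass, and it shows that the series diverges and that $A$ is the best possible exponent. As consequences, an explicit combination of finite lattices converges exponentially to the continuum whenever $A>2$, and the determinant of the Laplacian on a discrete torus is obtained with an exponentially small error.

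## I. Introduction

The hot matter created in nuclear and hadronic collisions extends over a few fermi, and lattice calculations of its equation of state use a finite box with a finite number of sites. Both limitations can be followed exactly for the free scalar field, whose lattice partition function was found by Engels, Karsch and Satz [1]. Parvan [2] rederived it, added antiperiodic spatial boundary conditions and compared it numerically with the continuum. A fixed lattice was found to reproduce the continuum only at small temperature and volume, where the continuum gas is itself far from the thermodynamic limit. No bound on the discrepancy was given.

Analytical work on thermodynamics has mostly treated the two effects separately. Finite volume corrections in the continuum were studied in Refs. [3–5]. In infinite volume, the first cutoff corrections for massless bosons were given in Ref. [6], and the structure of the expansion to all orders for massless fermions in Ref. [7].

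More is known for the partition function on an isotropic torus. In two space-time dimensions Ivashkevich, Izmailian and Hu [8] obtained all terms of the asymptotic series at zero mass. In any dimension Chinta, Jorgenson and Karlsson [9] found the expansion through the constant term, with an error $o(1)$ at fixed limiting shape; see also Refs. [10,11]. Factorial growth of such a series was recently analyzed for a one-point function of the critical Ising chain [12]. We know of no remainder bound for the scalar field that is uniform in the order and in the physical parameters, and of no determination of the best attainable accuracy.

The aim of this paper is to supply both. For $N_\beta$ time slices and spacings $a_\beta$ and $a_\sigma$, the controlling parameter is

$$A=2N_\beta c,\qquad c=\min\{\operatorname{arcsinh}r,\ \pi/2\},\qquad r=a_\beta/a_\sigma .\tag{1}$$

The main results are the remainder bound (24) and the large-order formula (29). Cauchy representations of remainders and optimal truncation are standard tools [13]. The new ingredient is a sharp lower bound on the one-particle energy at complex lattice spacing.

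Section II defines the lattice quantities and their expansion. The bound on the energy is proved in Section III, the remainder is estimated in Section IV, and the large orders are found in Section V. Section VI contains the applications and Section VII the conclusions.

## II. Free real scalar field on a finite lattice

Consider $d\ge1$ spatial directions with $N_\alpha$ sites and lengths $L_\alpha=N_\alpha a$, where $a\equiv a_\sigma$. Let $V=\prod_\alpha L_\alpha$, $\beta=1/T$ and $b\equiv a_\beta=\beta/N_\beta$. The momenta are $p_\alpha=2\pi(k_\alpha+\theta_\alpha)/L_\alpha$ with $k_\alpha\in\mathbb Z$. The twists $\theta_\alpha$ are arbitrary real numbers; the values $0$ and $1/2$ give periodic and antiperiodic boundary conditions.

The Brillouin zone $\mathcal B$ consists of the $V/a^d$ momenta with $-\pi/a<p_\alpha\le\pi/a$. For $m=0$ the term $\mathbf p=0$ is dropped. Keeping its nonzero Matsubara modes would only add $(T/V)\ln N_\beta$ to the density of the thermodynamic potential. Reference [2] corresponds to $d=3$ and $N_\alpha=N_\sigma$.

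The partition function is [1,2]

$$Z_{lat}=\prod_{\mathbf p\in\mathcal B}\prod_{k=1}^{N_\beta}\Big[4\sin^2\frac{\pi k}{N_\beta}+b^2\omega^2\Big]^{-1/2},\qquad \omega^2=m^2+\frac4{a^2}\sum_\alpha\sin^2\frac{ap_\alpha}2 .\tag{2}$$

Put $\sinh\zeta=b\omega/2$ and $E=2\zeta/b$, and use the identity

$$\prod_{k=1}^{N}\Big[4\sin^2\frac{\pi k}{N}+4\sinh^2\zeta\Big]=4\sinh^2N\zeta .\tag{3}$$

We remove the vacuum term as in Refs. [1,2] and differentiate at fixed numbers of sites. The physical density of the thermodynamic potential, the energy density and the pressure then satisfy

$$-\beta V\omega_{ph}=\sum_{\mathbf p\in\mathcal B}f^{(1)},\qquad \beta V\varepsilon=\sum_{\mathbf p\in\mathcal B}f^{(2)},\qquad \beta V(\varepsilon-d\cdot p)=\sum_{\mathbf p\in\mathcal B}f^{(3)},\tag{4}$$

$$f^{(1)}=-\ln(1-e^{-\beta E}),\qquad f^{(2)}=\frac{\tanh\zeta}{\zeta}\,\frac{\beta E}{e^{\beta E}-1},\qquad f^{(3)}=\frac{m^2}{\omega^2}f^{(2)} .\tag{5}$$

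Below, $f$ is any of these three functions and $X$ is any of $\omega_{ph}$, $\varepsilon$, $p$.

Let us replace $a$ and $b$ by $ha$ and $hb$ at fixed $\beta$, $m$ and $\mathbf p$. Then

$$W\equiv\sinh^2\zeta=r^2\sum_\alpha\sin^2\frac{hap_\alpha}2+\Big(\frac{hbm}2\Big)^2,\qquad \beta E=\frac{2N_\beta\zeta}{h},\tag{6}$$

and $f$ becomes an even function of $h$, analytic near the origin:

$$f(h)=\sum_{j\ge0}f_j\,h^{2j}.\tag{7}$$

As in Refs. [7,8], we define the coefficients $X_j$ by putting $f_j$ in place of $f$ in Eq. (4) and summing over *all* momenta. These sums converge by Eq. (19) below. The term $X_0=X^c$ is the continuum value in the volume $V$, and $X_j$ is a homogeneous polynomial of degree $j$ in $a^2$ and $b^2$.

For example, with $\lambda=\sqrt{\mathbf p^2+m^2}$,

$$\omega_{ph,1}=-\frac1{24V}\sum_{\mathbf p}\frac{a^2\sum_\alpha p_\alpha^4+b^2\lambda^4}{\lambda\,(e^{\beta\lambda}-1)}<0 .\tag{8}$$

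For $d=3$, $m=0$, $a=b$ and $V\to\infty$ this gives $\varepsilon_1/\varepsilon_0=10\pi^2/(21N_\beta^2)$, in agreement with Ref. [6].

Except in Section V, $C$ denotes a constant that depends only on $d$.

## III. One-particle energy at complex lattice spacing

Fix $\mathbf p\ne0$ and number the axes so that $|p_1|=P\equiv\max_\alpha|p_\alpha|$. Introduce

$$h_p=\frac{\pi}{aP},\qquad t_\alpha=\frac{p_\alpha}P,\qquad z=\frac{haP}2=x+iy,\qquad\psi=\arg h .$$

The momentum lies in $\mathcal B$ if $h_p>1$ and outside it if $h_p<1$. We study the strip $|\mathrm{Re}\,h|\le h_p$, that is, $|x|\le\pi/2$. By parity and complex conjugation it is enough to take $0<x\le\pi/2$ and $y\ge0$, so that $0\le\psi<\pi/2$.

Write

$$W=W_0+Q,\qquad W_0=r^2\sin^2z,\qquad Q=r^2\sum_{\alpha\ge2}\sin^2(t_\alpha z)+\frac{r^2m^2}{P^2}z^2 .\tag{9}$$

The function $\arg\sin tz=\arctan(\tanh ty/\tan tx)$ is nonincreasing in $t\in(0,1]$ and tends to $\psi$ as $t\to0$. Every nonzero term of $Q$ therefore has its argument between $\arg W_0$ and $2\psi$. If $Q\neq0$, it follows that

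$$0\le\arg W_0\le\arg Q\le2\psi<\pi .\tag{10}$$

We shall often use the elementary inequality

$$\mathrm{Re}(e^{-i\psi}\chi)\ge|\chi|\cos\psi\qquad\text{for}\quad0\le\arg\chi\le2\psi .\tag{11}$$

In particular, a sum of numbers from this sector has modulus at least $\cos\psi$ times the sum of their moduli.

Let us find where $f$ is analytic. By Eq. (10), $\omega^2=4W/(hb)^2$ has no zeros in the strip off the imaginary axis, and on that axis it is positive. Hence $w=hb\omega/2$ is odd and analytic in the strip, with $\mathrm{Re}\,w>0$ for $x>0$.

On the imaginary axis $w(it)=iS(t)$, where $S(t)/t$ is positive and nondecreasing for $t>0$. Define $t_0$ by $S(t_0)=1$. Then $\zeta=\operatorname{arcsinh}w$ is analytic in the strip cut along $\pm i[t_0,\infty)$.

The representation $\zeta=\int_0^1w(1+v^2w^2)^{-1/2}dv$ shows that $0\le\arg\zeta\le\psi$. Consequently $\mathrm{Re}\,E\ge|E|\cos\psi>0$. Between the cuts $E$ is positive. Thus $f$ is analytic in the whole cut strip.

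Now let us bound $\mathrm{Re}\,E$ from below on the line $\mathrm{Re}\,h=\kappa h_p$, where $0<\kappa\le1$. We have

$$\beta\,\mathrm{Re}\,E=\frac{2N_\beta\Phi}{|h|},\qquad\Phi=\mathrm{Re}(e^{-i\psi}\zeta).$$

Denote by $\zeta_0$ and $\Phi_0$ the values obtained when $Q$ is omitted.

First we show that $Q$ can only increase $\Phi$. With $W_v=W_0+vQ$,

$$\zeta-\zeta_0=\int_0^1\frac{Q\,dv}{2\sqrt{W_v}\sqrt{1+W_v}} .$$

Since $0\le\arg(1+W_v)\le\arg W_v\le\arg Q$, the argument of the integrand lies in $[0,2\psi]$. Equation (11) gives

$$\Phi-\Phi_0\ge|\zeta-\zeta_0|\cos\psi\ge0 .\tag{12}$$

Next we estimate $\Phi_0$. Put $\tau=2y/\pi$ and $\varrho=\sqrt{1+\tau^2}$. On the line we have $x=\kappa\pi/2$, $\sin x\ge\kappa$ and $\cos\psi\ge\kappa/\varrho$. Moreover $\mathrm{Im}\,\zeta_0\ge0$ and $\sinh\mathrm{Re}\,\zeta_0\ge\mathrm{Re}\sinh\zeta_0=r\sin x\cosh y$. By the concavity of $\operatorname{arcsinh}$,

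$$\Phi_0\ge\frac{\kappa^2}{\varrho}\operatorname{arcsinh}(r\cosh y).\tag{13}$$

Finally, for $0<c\le\pi/2$,

$$\frac{\sinh c\varrho}{\sinh c}\le\frac{\sinh(\pi\varrho/2)}{\sinh(\pi/2)}=\varrho\prod_{l\ge1}\Big(1+\frac{\tau^2}{4l^2+1}\Big)\le\prod_{l\ge1}\Big(1+\frac{\tau^2}{(2l-1)^2}\Big)=\cosh y .\tag{14}$$

The first inequality holds because $s\coth s$ increases. It is strict if $c<\pi/2$ and $\tau\ne0$.

For the second inequality, note that $\ln(1+\tau^2/s)$ is convex in $s$ and that $4l^2+1$ is the mean of $(2l-1)^2$ and $(2l+1)^2$. Each factor on the left is thus at most the geometric mean of two consecutive factors on the right, and $\varrho$ supplies the remaining square root of the first factor.

Since $r\ge\sinh c$, Eq. (14) gives $\operatorname{arcsinh}(r\cosh y)\ge c\varrho$. Together with Eqs. (12) and (13) this proves

$$\beta\,\mathrm{Re}\,E\ge\frac{\kappa^2A}{|h|}\qquad\text{on}\quad\mathrm{Re}\,h=\pm\kappa h_p ,\tag{15}$$

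for every momentum and mass.

Let us convert this into bounds on $f$. The function $G(s)=(1+s)/(e^s-1)$ decreases and satisfies

$$G(s)\le2\,(l+1)!\,s^{-l},\qquad l=1,2,\ldots\tag{16}$$

By Eq. (11), $|m^2/\omega^2|\le1/\cos\psi$. The same bound holds for $|\tanh\zeta/\zeta|$, as is seen by applying Eq. (11) to the denominators in $\tanh\zeta/\zeta=\sum_{l\ge0}2/[\zeta^2+\pi^2(l+\frac12)^2]$. Therefore, off the imaginary axis,

$$|f|\le G(\beta\,\mathrm{Re}\,E)/|\cos\psi|^3 .\tag{17}$$

On the banks of the cut $h=it$, $t>t_0$, we have $\zeta=\pm\operatorname{arccosh}S+i\pi/2$. Hence $\beta\,\mathrm{Re}\,E=\pi N_\beta/t$ and $|\tanh\zeta|=S/\sqrt{S^2-1}$. Since $S\ge t/t_0$ and $\omega^2\ge m^2$ there,

$$|f|\le G(\pi N_\beta/t)\,\frac{t}{\sqrt{t^2-t_0^2}} .\tag{18}$$

The singularities at the ends of the cuts are at most inverse square roots.

As $y\to\infty$, uniformly in $0<x\le\pi/2$, we have $W=\frac14\mu r^2e^{2y+i(\pi-2x)}[1+o(1)]$. Here $\mu$ is the number of components with $|p_\alpha|=P$. It follows that $\zeta=y+O(1)+i[\pi/2-x+o(1)]$, so that $\Phi\to\pi/2$, $\tanh\zeta\to1$ and $m^2/\omega^2\to0$. Thus $f=O(\ln|h|)$, and the contours used below can be closed at infinity.

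## IV. Continuum limit to all orders

We first need a rough bound on the coefficients. Let $\ell=\max(a,b)$ and $|h|\le1/(\ell\lambda)$. Then $|hap_\alpha/2|\le1/2$. The Taylor series of $\sin$ and $\operatorname{arcsinh}$ give successively

$$|\omega^2/\lambda^2-1|<0.09,\qquad|w|<0.53,\qquad|\zeta|<0.56,\qquad|E/\lambda-1|<0.12 .$$

Hence $|f|\le2G(\beta\lambda/2)$ in this disc, and Cauchy's inequality yields

$$|f_j|\le2(\ell\lambda)^{2j}G(\beta\lambda/2).\tag{19}$$

Fix an integer $J\ge3$ and set

$$\Lambda=1+\frac{2J}A,\qquad M_J=\frac{(2J-2)!}{A^{2J-4}} .\tag{20}$$

Call a mode *hard* if $aP>128\Lambda$ and *soft* otherwise. Hard modes lie outside $\mathcal B$. There are at most $C\Lambda^dV/a^d$ soft modes.

Consider a hard mode and put $U=A\ell\lambda$. Then $U\ge AaP>256J$. Equation (1) implies $A\le\pi\beta/\ell$, so $\beta\lambda\ge U/\pi$ and $G(\beta\lambda/2)\le Ce^{-U/8}$. The function $U^{2J}e^{-U/16}$ decreases for $U>32J$, and therefore

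$$U^{2J}e^{-U/16}\le(256Je^{-8})^{2J}\le(J/e)^{2J}\le4^{-J}(2J)! .$$

The remaining factor is $e^{-U/16}\le e^{-AaP/16}$. Its sum over all momenta is at most $C\prod_\alpha(1+N_\alpha/A)$. From Eq. (19) we obtain

$$\sum_{\rm hard}\ \sum_{j\le J}|f_j|\le C\,\frac V{a^d}\,\Lambda^d\,\frac{(2J)!}{4^JA^{2J}}\le C\,\frac V{a^d}\,\Lambda^{d+4}M_J .\tag{21}$$

For a soft mode we must estimate $R_J=\mathbf 1_{\mathcal B}\,f(1)-\sum_{j<J}f_j$, where $\mathbf 1_{\mathcal B}$ is the indicator of the Brillouin zone. Let $\delta=1/(4J)$. Choose $\kappa=1$ if $|h_p-1|\ge\delta$, and $\kappa=1-2\delta$ otherwise. In both cases $|\kappa h_p-1|\ge\delta$ and $\kappa^{-4J}\le C$.

Let $\Gamma$ be the positively oriented boundary of the cut strip $|\mathrm{Re}\,h|<\kappa h_p$. The residue theorem gives

$$\frac1{2\pi i}\oint_\Gamma\frac{f(h)\,dh}{h^{2J}(h-1)}=\mathbf 1_{\{\kappa h_p>1\}}\,f(1)-\sum_{j<J}f_j .\tag{22}$$

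The right side equals $R_J$ unless $1\le h_p<1+\delta$. In that case the two differ by at most $|f(1)|$. The point $h=1$ then lies on the line with parameter $1/h_p>\kappa$, so Eqs. (15)–(17) give $|f(1)|\le G(\kappa^2A)\le CM_J$.

On the vertical lines $|h|/|h-1|\le1+4J$ and $|\cos\psi|=\kappa h_p/|h|$. Using Eqs. (15), (17) and (16) with $l=2J-4$, we bound the integrand by

$$2(1+4J)(2J-3)!\,(\kappa^2A)^{4-2J}(\kappa h_p)^{-3}|h|^{-2}.$$

The lines therefore contribute at most $CM_Jh_p^{-4}\le C\Lambda^4M_J$.

On the cuts $|h-1|\ge t$ and $\pi N_\beta\ge A$. The substitution $s=\sqrt{t^2-t_0^2}$ absorbs the singular factor in Eq. (18). Using Eq. (16) with $l=2J\pm1$ and $t\ge s$, we find that each bank contributes at most

$$\int_0^\infty G(A/t)\,\frac{ds}{t^{2J+1}}\le2\int_0^\infty\min\Big\{\frac{(2J+2)!}{A^{2J+1}},\ \frac{(2J)!}{A^{2J-1}s^2}\Big\}ds\le C\,\frac{(2J+1)!}{A^{2J}} .$$

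This is also at most $C\Lambda^4M_J$. Hence, for every soft mode,

$$|R_J|\le C\Lambda^4M_J .\tag{23}$$

For $m>0$ the mode $\mathbf p=0$ is included by continuity.

We now sum Eq. (23) over the soft modes, add Eq. (21) and divide by $\beta V$. Thus, **for every lattice, all $T$, $V$, $m\ge0$ and $\theta_\alpha$, and every $J\ge3$,**

$$\boxed{\ \Big|X-\sum_{j<J}X_j\Big|\le C\,\frac T{a^d}\Big(1+\frac{2J}A\Big)^{d+4}\frac{(2J-2)!}{A^{2J-4}}\ }\tag{24}$$

For $A\ge6$ take $J=\lfloor A/2\rfloor$. Stirling's formula gives

$$\Big|X-\sum_{j<\lfloor A/2\rfloor}X_j\Big|\le C\,\frac T{a^d}\,A^{5/2}e^{-A}.\tag{25}$$

Averaging over $\theta_\alpha\in[0,1)$ turns the sum over $p_\alpha$ into an integral. Both bounds therefore remain valid when any of the spatial directions is infinite.

## V. Large orders of the expansion

Let $r<\sinh(\pi/2)\approx2.30$, so that $c=\operatorname{arcsinh}r<\pi/2$ and $A<\pi N_\beta$. We fix the lattice, $T$, $V$, $m$ and the twists, and let $n=2j\to\infty$. In this section the constants $C$ and $\gamma>0$ may depend on the fixed parameters and change from line to line. A contribution is called negligible if it is exponentially small compared with $n!/A^n$.

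First let us sharpen Eq. (15) on the line $h=h_p(1+i\tau)$. There $\Phi_0=\operatorname{arcsinh}(r\cosh y)/\varrho$. By Eq. (14), $\Phi_0/c>1$ for $\tau\ne0$. This ratio tends to $\pi/(2c)>1$ at infinity, and near zero

$$\frac{\Phi_0}c=1+\frac{B-1}2\,\tau^2+O(\tau^4),\qquad B=\frac{\pi^2}4\,\frac{\tanh c}c>\frac\pi2\tanh\frac\pi2>1 .$$

Put $\mathbf t^2=\sum_{\alpha\ge2}t_\alpha^2\le d-1$. For $|\tau|\le1$, Eq. (11) and $|\sin t_\alpha z|\ge|t_\alpha|$ give $|Q|\ge r^2\mathbf t^2/\sqrt2$. Since $\sinh^2\zeta$ is Lipschitz on bounded sets, $|\zeta-\zeta_0|\ge\gamma\min(1,|Q|)$. Equation (12) then yields

$$\frac\Phi c\ge1+\gamma(\tau^2+\mathbf t^2)\quad(|\tau|\le1),\qquad\frac\Phi c\ge1+\gamma\quad(|\tau|\ge1).\tag{26}$$

The hard modes are negligible by Eq. (21) with $J=j$, and the mode $\mathbf p=0$ is negligible by Eq. (19). There remain $O(n^d)$ soft modes, for which $s\equiv A/h_p=O(n)$. For them we use $f_j=(2\pi i)^{-1}\oint_\Gamma f\,h^{-n-1}dh$ with $\kappa=1$.

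By the estimate of Section IV, the cuts contribute $O[(n+1)!/(\pi N_\beta)^n]$, which is negligible. The two lines contribute

$$\frac1{\pi A^n}\int_{-\infty}^\infty f\,u^n\frac{d\tau}{1+i\tau},\qquad u=\frac s{1+i\tau},\qquad\beta E=\frac{u\zeta}c,\qquad\beta\,\mathrm{Re}\,E=\frac{|u|\Phi}c .\tag{27}$$

For $|\tau|\ge1$, Eqs. (16), (17) and (26) bound the integrand by $2(n-3)!\,(1+\gamma)^{4-n}s^4/(1+\tau^2)$. This part is negligible. So is the part with $|\tau|\le1$ and $|u|\notin[n/2,2n]$, where $|u|^nG(|u|)\le Cn^2(n/e)^n(\sqrt e/2)^n$.

The remaining momenta fall into $2d$ sectors, according to the direction and the sign of the largest component. In the sector $p_1=P$ introduce

$$\sigma=\frac{s-n}{\sqrt n},\qquad\tau'=\sqrt n\,\tau,\qquad t'_\alpha=\frac{aAp_\alpha}{\pi\sqrt n}=\frac{s\,t_\alpha}{\sqrt n}\quad(\alpha\ge2).$$

The points $(\sigma,\mathbf t')$ form a grid of mesh $O(n^{-1/2})$ and density $V[\sqrt n/(2aA)]^d$.

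In this region $|u|^ne^{-|u|}\le(n/e)^ne^{-\gamma(|u|-n)^2/n}$ and $0\le s-|u|\le n|\tau|$. By Eq. (26), the integrand for $f^{(1)}$ is therefore bounded by

$$C(n/e)^n\exp[-\gamma(\sigma^2+\tau'^2+\mathbf t'^2)].$$

For $f^{(2)}$ and $f^{(3)}$ the same holds with an extra factor $n$.

On bounded sets of the new variables we have, uniformly, $u=n+\sqrt n(\sigma-i\tau')+O(1)$ and $\zeta/c=1+B(\tau'^2+\mathbf t'^2)/(2n)+O(n^{-3/2})$. Hence

$$u^nf^{(1)}=\Big(\frac ne\Big)^n\exp\Big[-\frac{(\sigma-i\tau')^2}2-\frac B2(\tau'^2+\mathbf t'^2)\Big][1+o(1)] .\tag{28}$$

On the same sets $f^{(2)}/f^{(1)}=n(\tanh c/c)[1+o(1)]$ and $f^{(3)}/f^{(2)}=O(n^{-2})$.

The Gaussian bound allows us to replace the sums by integrals. Integration over $\sigma$ gives $\sqrt{2\pi}$, and integration over $\tau'$ and $\mathbf t'$ then gives $(2\pi/B)^{d/2}$. Collecting the factors,

$$\sum_{\mathbf p}f^{(1)}_j\simeq2d\,V\Big(\frac{\sqrt n}{2aA}\Big)^d\frac{\sqrt{2\pi}}{\pi A^n\sqrt n}\Big(\frac ne\Big)^n\Big(\frac{2\pi}B\Big)^{d/2},$$

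where $\simeq$ means that the ratio tends to one. Thus, **for $r<\sinh(\pi/2)$ and every fixed volume, mass and twist,**

$$\boxed{\ \omega_{ph,j}\simeq-\frac T{a^d}\,\frac{2d}\pi\Big(\frac{2c\coth c}\pi\Big)^{d/2}\frac{\Gamma(2j+d/2)}{A^{2j+d}}\ }\tag{29}$$

$$\varepsilon_j\simeq d\cdot p_j\simeq-2j\,\frac{\tanh c}c\,\omega_{ph,j} .\tag{30}$$

The derivation is unchanged if some of the momentum sums are integrals.

All three series diverge. Since $X_J$ is the difference of two consecutive remainders, Eq. (24) cannot hold with $A$ replaced by $(1+\eta)A$ for any $\eta>0$.

The exponent in Eq. (25) is optimal in the following sense. Refine the lattice by an integer factor $k$ at fixed $T$ and $V$. Then $A\to kA$ and $X_j\to X_jk^{-2j}$. The inequality $\Gamma(\nu+1)\ge s^\nu e^{-s}$ shows that every term beyond a fixed order has modulus at least $\gamma(kA)^{d/2-1}e^{-kA}$. Of any two consecutive truncations beyond that order, at least one has an error of half this size or more.

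## VI. Analysis and results

Let us return to the cubic box of Ref. [2], with $d=3$ and side $L$. There $r=N_\sigma/(N_\beta LT)$. For a prescribed $A_0\le\pi N_\beta$,

$$A\ge A_0\quad\Longleftrightarrow\quad LT\le\frac{N_\sigma}{N_\beta\sinh(A_0/2N_\beta)} .\tag{31}$$

This makes quantitative the restriction to small temperature and volume observed in Ref. [2]. The two variables enter $A$ only through $LT$, and the mass does not enter at all.

By linearity, Eqs. (24) and (25) also control the potential inhomogeneity $\Delta_1=3\beta^4(\omega_{ph}+p)$ and the trace anomaly $\Delta_2=\beta^4(\varepsilon-3p)$. Being uniform in $V$, they show further that the lattice finite volume correction $X(V)-X(\infty)$ is given by $\sum_j[X_j(V)-X_j(\infty)]$ with the same accuracy.

Next let us show how the continuum is recovered from coarse lattices. Let $X(k)$ be the value on the lattice refined by the factor $k$. By Eqs. (8) and (24), the error of $\omega_{ph}(k)$ is $\omega_{ph,1}k^{-2}+O(k^{-4})$, with a nonzero coefficient. Consider instead the Richardson combination [14]

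$$X^{[n]}=\sum_{k=1}^ng_kX(k),\qquad g_k=\prod_{\substack{l=1\\ l\ne k}}^n\frac{k^2}{k^2-l^2}=\frac{2(-1)^{n-k}k^{2n}}{(n-k)!\,(n+k)!} .\tag{32}$$

These Lagrange weights satisfy $\sum_kg_kk^{-2j}=\delta_{j0}$ for $0\le j<n$. Only the remainders with $J=n$ therefore survive in $X^{[n]}-X^c$.

Let $A>2$ and $n\ge3$. By Eq. (24), the remainder on the $k$-th lattice is at most

$$C\,\frac T{a^d}\Big(k+\frac{2n}A\Big)^{d+4}\frac{(2n-2)!}{A^{2n-4}k^{2n}} .$$

Since $k+2n/A\le2n$ and $\sum_k|g_k|k^{-2n}\le4^n/(2n)!$, we obtain

$$|X^{[n]}-X^c|\le C\,\frac T{a^d}\,A^4n^{d+2}\Big(\frac2A\Big)^{2n}.\tag{33}$$

Thus an accuracy $\epsilon$ requires refinement by a factor $O(\ln\epsilon^{-1})$, whereas a single lattice requires a factor of order $\epsilon^{-1/2}$ for $\omega_{ph}$. The rate is the same for all volumes and masses.

As an example take $N_\beta=N_\sigma=20$ and $L=3$ fm. Reference [2] reports a departure from the continuum above $T\approx200$ MeV, where Eq. (1) gives $A\approx13$. The condition $A>2$ holds up to $T\approx1.3$ GeV.

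Finally let us include the vacuum term and treat the full partition function. Take an isotropic periodic lattice in $D=d+1$ dimensions, with $a=b=1$, sides $N_1,\ldots,N_D$ and $\mathcal N=\prod_iN_i$ sites. Let $\Delta$ be its positive Laplacian. We remove one direction at a time, as was done in the continuum in Ref. [3].

Let $\mathcal S_i$ be the sum of $\ln[m^2+4\sum_l\sin^2(p_l/2)]$ over the momenta, with the sums over $p_l$ for $l>i$ replaced by $N_l\int_{-\pi}^\pi dp_l/2\pi$. Then $\mathcal S_D=\ln\det(\Delta+m^2)$, and $\mathcal S_0=\mathcal N I_D(m)$ is the bulk term.

Equation (3) and its limit $N\to\infty$ give $\mathcal S_i-\mathcal S_{i-1}=-2F^{(i)}$. Here $F^{(i)}$ is the quantity $-\beta V\omega_{ph}$ with direction $i$ taken as Euclidean time and the momenta $p_l$, $l>i$, integrated. For $m=0$ we omit the zero eigenvalue, and the other modes with $p_1=\dots=p_d=0$ contribute $2\ln N_D$. Hence

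$$\ln\det(\Delta+m^2)=\mathcal NI_D(m)+2\delta_{m,0}\ln N_D-2\sum_{i=1}^DF^{(i)} .\tag{34}$$

Each $F^{(i)}$ satisfies Eq. (25) with $A=2N_i\ln(1+\sqrt2)$. Put $J_i=\lfloor N_i\ln(1+\sqrt2)\rfloor$. For all $N_i\ge4$ and $m\ge0$ we obtain

$$\Big|\ln\det(\Delta+m^2)-\mathcal NI_D(m)-2\delta_{m,0}\ln N_D+2\sum_{i=1}^D\sum_{j<J_i}F^{(i)}_j\Big|\le C\mathcal N\sum_{i=1}^D\frac{N_i^{3/2}}{(1+\sqrt2)^{2N_i}} .\tag{35}$$

Under $N_i\to kN_i$ and $m\to m/k$, the coefficient $F^{(i)}_j$ scales as $k^{-2j}$. At fixed shape, Eq. (35) thus extends the expansion of Ref. [9] to all orders and replaces its error $o(1)$ by an exponentially small one. For $D=2$ and $m=0$ it provides a remainder bound for the periodic series of Ref. [8].

By Eq. (29), all $F_j^{(i)}$ are positive at large $j$, so their divergences cannot cancel. The base $1+\sqrt2$ is therefore optimal in the sense of Section V.

## VII. Discussion and conclusions

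We have bounded the difference between the finite lattice and the continuum for the free neutral scalar field at every order in the lattice spacings. The bound holds for all temperatures, volumes, masses, twists and anisotropies. It replaces the numerical comparison of Ref. [2] by the explicit criterion (31) and the error estimate (25).

For $a_\beta/a_\sigma<\sinh(\pi/2)$, which includes isotropic lattices and all lattices that are finer in time, the exponent is exact. In this range $A/\beta$ is the energy of a massless particle at the center of a face of the Brillouin zone. Equation (29) shows that these $2d$ points alone fix the leading divergence of the series, whatever the volume and the mass.

Although the series diverges, the remainder bound is strong enough to give exponential convergence of the extrapolation (32). It also gives the determinant on a discrete torus of any dimension with an exponentially small error.

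Three limitations remain. For $a_\beta/a_\sigma\ge\sinh(\pi/2)$ the bounds hold with $A=\pi N_\beta$, but we have not shown that this value is optimal. The constant $C$ has not been optimized, so the bounds determine rates and do not provide numerical error bars for small lattices. Finally, the weights in Eq. (32) grow exponentially, so that Eq. (33) is useful for exact lattice values and not for data with statistical errors.
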